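\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lin}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The opening between subspaces of different dimension]
{The Opening Between Subspaces of Different Dimension in a Banach Space}
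\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ and $Z$ be closed subspaces of a real or complex Banach space and let
$\Theta(Y,Z)$ be the opening (gap) between them. By a theorem of Krein,
Krasnoselskii, and Milman from 1948, $Y$ and $Z$ have the same density
character if $\Theta(Y,Z)<1/2$. By an example of Ostrovskii, the density
characters may differ if the opening is allowed to be $2\sqrt2-2$. We prove that
neither constant is sharp. The density characters coincide whenever
$$
\Theta(Y,Z)<\theta_0=0.653985\ldots,
$$
where $\theta_0$ is the root of $\theta^4-2\theta^3-2\theta^2+8\theta-4$ in
$(0,1)$, and there exist a separable and a nonseparable subspace with opening
strictly less than $2\sqrt2-2$. We also show that the optimal constant, whose
exact value remains unknown, is the same for all infinite cardinals. The lower
bound comes from iterating the triangle inequality along a sequence of
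approximations weighted by the Catalan numbers. The example relies on a Lipschitz
self-map of the Hilbert ball without approximate fixed points. As applications,
we consider the stability of reflexivity and of the nullity of an operator.
\end{abstract}

\maketitle

\section{Introduction}
\label{SIntro}

The opening between two subspaces was introduced as a tool for comparing their
dimensions. The stability theory for defect numbers of linear operators is built
on such comparisons (see \cite{GK,Kato,KKM}).

Assume that $Y$ and $Z$ are closed subspaces of a Banach space $X$ and put
\begin{align*}
\delta(Y,Z)&=\sup\{\dist(y,Z)\,|\ y\in Y,\ \|y\|\leq1\},\\
\Theta(Y,Z)&=\max\{\delta(Y,Z),\,\delta(Z,Y)\}.
\end{align*}
The number $\Theta(Y,Z)\in[0,1]$ is the opening, or gap, between $Y$ and $Z$. For
an infinite-dimensional space $Y$ we understand by $\dim Y$ its density character
$\dens Y$, the least cardinality of a dense subset. If $X$ is a Hilbert space, or
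if one of the subspaces is finite-dimensional, then $\Theta(Y,Z)<1$ implies
$\dim Y=\dim Z$. In the general case M.\,G.\,Krein, M.\,A.\,Krasnoselskii, and
D.\,P.\,Milman \cite{KKM} obtained this conclusion under the condition
\begin{equation}
\label{half}
\Theta(Y,Z)<1/2
\end{equation}
(see also \cite[6.23]{Ost}). Their result raises the following question.
\begin{enumerate}
\item[\it(i)] {\it Can the constant $1/2$ in \eqref{half} be replaced by a larger
one?}
\end{enumerate}
The classical argument gives more than is stated: $\delta(Y,Z)<1/2$ alone implies
$\dim Y\leq\dim Z$. In this one-sided form the constant $1/2$ is sharp (see
Remark \ref{R-onesided}). A positive answer to (i) therefore has to use
approximation in both directions.

The constant cannot be raised to $1$. M.\,I.\,Ostrovskii constructed a separable
and a nonseparable subspace of a Banach space with opening at most
\begin{equation}
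\label{theta1}
\theta_1=2\sqrt2-2=0.828427\ldots
\end{equation}
(see \cite[Section 6]{Ost}). Hence the optimal constant
$$
\theta_\star=\inf\{\Theta(Y,Z)\,|\ \dim Y\neq\dim Z\},
$$
where the infimum runs over all Banach spaces and all pairs of their subspaces,
satisfies $1/2\leq\theta_\star\leq\theta_1$. We know of no improvement of either
bound. This leads to a second question.
\begin{enumerate}
\item[\it(ii)] {\it Is Ostrovskii's example extremal, that is, does
$\theta_\star=\theta_1$ hold?}
\end{enumerate}

We answer both questions, the first in the affirmative and the second in the
negative. For real as well as for complex scalars we prove that
\begin{equation}
\label{main}
\theta_0\leq\theta_\star<\theta_1,
\end{equation}
where $\theta_0=0.653985\ldots$ is the unique solution in $(0,1)$ of
\begin{equation}
\label{theta0}
\theta\Bigl(2+\sqrt{1+(1-\theta)^2}\,\Bigr)=2.
\end{equation}
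The lower bound is a case of a two-parameter result. With $\alpha=\delta(Y,Z)$ and
$\beta=\delta(Z,Y)$, the inequality
\begin{equation}
\label{cond}
\alpha\Bigl(1+\sqrt{1+(1-\beta)^2}\,\Bigr)+\beta<2
\end{equation}
implies $\dim Y\leq\dim Z$. For $\beta=1$ this is the classical condition
$\alpha<1/2$, and for every $\beta<1$ it is strictly weaker.

We do not find the exact value of $\theta_\star$. In particular, we do not claim
that $\theta_0$ is optimal, and our proof of $\theta_\star<\theta_1$ gives no
numerical estimate for the difference. We do show that $\theta_\star$ solves an
extremal problem for contractive projections in which no cardinal numbers occur.

Section \ref{SPrel} collects the known facts that we use. In Section \ref{SRed}
we reformulate the problem in terms of contractive projections. The lower bound
in \eqref{main} is established in Section \ref{SLow} (Theorem \ref{ThLow}).
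Section \ref{SKer} contains an estimate for triangular substochastic matrices,
from which the upper bound is derived in Section \ref{SUp} (Theorem \ref{ThUp}).
Section \ref{SApp} gives the applications.

Throughout, $\bbK$ is the scalar field, and a subspace of a Banach space is
closed. The annihilator of $Y\subset X$ in $X^*$ is written $Y^\perp$, and $X$ is
identified with its canonical image in $X^{**}$. The symbol $|c|$ applied to a
scalar sequence or a matrix means the entrywise modulus, and $t_+=\max\{t,0\}$.

\section{Preliminaries}
\label{SPrel}

We need two standard properties of the opening (see \cite{KKM} and \cite[Section
IV.2]{Kato}).

\begin{proposition}
\label{PropKato}
Let $Y$ and $Z$ be subspaces of a Banach space. Then:
\begin{enumerate}
\item[\it(i)] $\delta(Y,Z)=\delta(Z^\perp,Y^\perp)$, and hence
$\delta(Y^{\perp\perp},Z^{\perp\perp})=\delta(Y,Z)$.
\item[\it(ii)] If $Z$ is finite-dimensional and $\delta(Y,Z)<1$, then
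$\dim Y\leq\dim Z$.
\end{enumerate}
\end{proposition}

The next result is the Hilbert space case of a theorem of Y.\,Benyamini and
Y.\,Sternfeld \cite{BS}. It is used only in Section \ref{SKer}.

\begin{theorem}
\label{ThBS}
Let $B$ be the closed unit ball of the real space $\ell_2$. There exist a
Lipschitz map $f:B\to B$ and a number $d_0>0$ such that $\|f(v)-v\|\geq d_0$ for
all $v\in B$.
\end{theorem}

The Catalan numbers are defined by $c_0=1$ and
$c_{n+1}=\sum_{k=0}^nc_{n-k}c_k$. Their generating function
$C(x)=\sum_{n\geq0}c_nx^n$ converges for $|x|<1/4$ and satisfies
\begin{equation}
\label{Cat}
C(x)=1+xC(x)^2.
\end{equation}
The function $m=m(x)=xC(x)=\frac12\bigl(1-\sqrt{1-4x}\,\bigr)$ maps $(0,1/4)$ onto
$(0,1/2)$, has a positive derivative there, and obeys
\begin{equation}
\label{mx}
x=m(1-m),\qquad C(x)=\frac1{1-m}.
\end{equation}

\section{Reduction to split pairs}
\label{SRed}

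In this section we replace the condition $\dim Y>\dim Z$ by the existence of a
suitable projection.

\begin{definition}
An ordered pair $(Y,Z)$ of subspaces of a Banach space $X$ is called \emph{split}
if there is a linear projection $P$ on $X$ such that
\begin{equation}
\label{split}
\|P\|\leq1,\qquad Z\subset\Ran P,\qquad PY\subset Y,\qquad Y\not\subset\Ran P.
\end{equation}
\end{definition}

\begin{remark}
\label{R-split}
For a split pair, $PY=Y\cap\Ran P$ is a subspace, and $Y$ contains a unit vector
$e$ with $Pe=0$. Since $\|z-Py\|\leq\|z-y\|$ for $z\in Z$ and $y\in Y$, we have
$\delta(Z,PY)=\delta(Z,Y)$.
\end{remark}

The following proof adapts the construction of linear Hahn--Banach extension
operators by Heinrich and Mankiewicz \cite{HM} and Sims and Yost \cite{SY}.

\begin{proposition}
\label{PropTo}
Assume that $Y$ and $Z$ are infinite-dimensional subspaces of a Banach space $X$
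and that $\dens Y>\dens Z$. Then some Banach space contains a split pair
$(Y',Z')$ with
$$
\delta(Y',Z')\leq\delta(Y,Z),\qquad \delta(Z',Y')\leq\delta(Z,Y).
$$
\end{proposition}

\begin{proof}
Let $\fm=\dens Z$. We define subspaces $W_1\subset W_2\subset\ldots\subset Y$ of
density at most $\fm$ and sets $D_1\subset D_2\subset\ldots$ of cardinality at
most $\fm$. Choose $W_1$ so that $\dist(z,W_1)=\dist(z,Y)$ for all $z$ in a dense
subset of $Z$, and hence for all $z\in Z$. Given $W_n$, let $D_n$ be a dense
subset of $W_n+Z$ containing $0$ and the earlier sets $D_k$. For each finite
$F\subset D_n$ the set
$$
\bigl\{(\|x+y\|)_{x\in F}\,\big|\ y\in Y\bigr\}\subset\bbR^F
$$
is separable, so countably many vectors $y\in Y$ produce a dense part of it. Let
$W_{n+1}$ be the closed span of $W_n$ and all these vectors.

Denote by $W$ the closure of $\bigcup_nW_n$ and by $X_0$ the closure of $W+Z$. The
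set $D=\bigcup_nD_n$ is dense in $X_0$. Thus $\dens X_0\leq\fm$, and there is a
vector $y_0\in Y\setminus X_0$. For every finite $F\subset D$ containing $0$ and
every $\varepsilon\in(0,1)$ we can find $w_{F,\varepsilon}\in W$ with
$$
\|x+w_{F,\varepsilon}\|\leq\|x+y_0\|+\varepsilon,\qquad x\in F.
$$
This net is bounded. Let $\omega$ be one of its weak$^*$ cluster points in
$X_0^{**}$. Then $\|x+\omega\|\leq\|x+y_0\|$ for $x\in D$, and hence for all
$x\in X_0$.

Put $X_1=X_0+\bbK y_0$, let $\iota:X_0\to X_1$ be the inclusion, and define
$J:X_0^*\to X_1^*$ by
$$
(J\varphi)(x+ty_0)=\varphi(x)+t\,\omega(\varphi).
$$
The last inequality shows that $\|J\|\leq1$, and clearly $\iota^*J=I$. Therefore
$P=\iota^{**}J^*$ is a projection on $X_1^{**}$ with $\|P\|\leq1$ and
$\Ran P=X_0^{\perp\perp}$. Here and below annihilators are taken relative to
$X_1$. Moreover, $Py_0=\iota^{**}\omega\in W^{\perp\perp}$. Set
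$$
Y'=(W+\bbK y_0)^{\perp\perp}=W^{\perp\perp}+\bbK y_0,\qquad Z'=Z^{\perp\perp}.
$$
Then $Z'\subset\Ran P$, $PY'=W^{\perp\perp}\subset Y'$, and $y_0\notin\Ran P$, so
the pair $(Y',Z')$ is split. By Proposition \ref{PropKato}\,(i),
$\delta(Y',Z')=\delta(W+\bbK y_0,Z)\leq\delta(Y,Z)$ and
$\delta(Z',Y')\leq\delta(Z,W)=\delta(Z,Y)$.
\end{proof}

\begin{proposition}
\label{PropFrom}
Let $(Y,Z)$ be a split pair in $X$ with $Z\neq\{0\}$ and let $\fm$ be an infinite
cardinal. Then some Banach space contains subspaces $\widetilde Y$ and
$\widetilde Z$ with $\dens\widetilde Y=2^\fm$, $\dens\widetilde Z=\fm$, and
$$
\delta(\widetilde Y,\widetilde Z)\leq\delta(Y,Z),\qquad
\delta(\widetilde Z,\widetilde Y)\leq\delta(Z,Y).
$$
\end{proposition}

\begin{proof}
Take $e$ as in Remark \ref{R-split}. By adding countably many approximants
alternately on the two sides, we find separable subspaces $W\subset PY$ and
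$\{0\}\neq Z_0\subset Z$ such that
$$
\delta(W+\bbK e,Z_0)\leq\delta(Y,Z),\qquad\delta(Z_0,W)\leq\delta(Z,Y).
$$
Let $\Delta=\{0,1\}^\fm$ be the Cantor cube. In $\ell_\infty(\Delta;X)$ let
$\widetilde Z$ be the closure of the set of locally constant $Z_0$-valued
functions. Let $\widetilde Y$ be the closure of the set of functions $g+ue$, where
$g:\Delta\to W$ is locally constant and $u:\Delta\to\bbK$ has finite support. The
cube has $\fm$ clopen subsets and $2^\fm$ points, so the densities are as stated.
Approximating each of the finitely many values of a locally constant function
gives $\delta(\widetilde Z,\widetilde Y)\leq\delta(Z_0,W)$.

Now let $\|g+ue\|\leq1$ and $\varepsilon>0$. Divide $\Delta$ into finitely many
nonempty clopen sets, on each of which $g$ is constant and $u$ has at most one
point of its support. On such a set the function $g+ue$ takes a value $w+te$ and,
apart from it, at most the value $w$. Choose $z\in Z_0$ with
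$\|w+te-z\|\leq\delta(Y,Z)+\varepsilon$. As $w-z=P(w+te-z)$, the same bound holds
for $\|w-z\|$. These vectors $z$ form an element of $\widetilde Z$ at distance at
most $\delta(Y,Z)+\varepsilon$ from $g+ue$.
\end{proof}

Together with Proposition \ref{PropKato}\,(ii), the two propositions give the
following description of the optimal constant.

\begin{theorem}
\label{ThRed}
The constant $\theta_\star$ is the infimum of $\Theta(Y,Z)$ over all split pairs.
For every infinite cardinal $\fm$ it is also the infimum of $\Theta(Y,Z)$ over all
pairs with $\dens Y>\dens Z=\fm$.
\end{theorem}

\begin{remark}
\label{R-onesided}
In $\bbK^2$ with the maximum norm, take $Y=\bbK(1,0)$, $Z=\bbK(1,1)$, and
$P(s,t)=(t,t)$. This pair is split and $\delta(Y,Z)=1/2$. By Proposition
\ref{PropFrom}, the one-sided condition $\delta(Y,Z)<1/2$ cannot be relaxed.
\end{remark}

\section{A new lower bound by repeated approximation}
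\label{SLow}

We start with a split pair and pass back and forth between $Y$ and $Z$. The
weights are chosen so that most of the accumulated errors cancel.

\begin{proposition}
\label{PropLow}
Let $(Y,Z)$ be a split pair. Assume that $\delta(Y,Z)<\alpha$,
$\delta(Z,Y)<\beta$, and $\alpha+\beta<2$. Then
\begin{equation}
\label{necess}
\alpha\sqrt{1+(1-\beta)^2}\geq2-\alpha-\beta.
\end{equation}
\end{proposition}

\begin{proof}
Take $e$ as in Remark \ref{R-split} and put $y_0=e$. Suppose that
$y_0,\ldots,y_n\in Y$ and $z_0,\ldots,z_{n-1}\in Z$ have been defined. Choose
$z_n\in Z$ so that $a_n=y_n-z_n$ satisfies $\|a_n\|\leq\alpha\|y_n\|$, and set
$$
s_n=\sum_{k=0}^nc_{n-k}z_k\in Z.
$$
Next choose $w_n\in PY$ so that $b_n=s_n-w_n$ satisfies $\|b_n\|\leq\beta\|s_n\|$,
and define
\begin{equation}
\label{yrec}
y_{n+1}=\sum_{k=0}^nc_{n-k}y_k-w_n=\sum_{k=0}^nc_{n-k}a_k+b_n.
\end{equation}
The first expression shows that $y_{n+1}\in Y$. By the Catalan recursion it also
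shows that $(I-P)y_n=c_ne$ for all $n$. Since $(I-P)y_n=(I-P)a_n$, we obtain
\begin{equation}
\label{ylow}
c_n\leq2\alpha\|y_n\|,\qquad n=0,1,2,\ldots\,.
\end{equation}

To bound $\|y_n\|$ from above, form the formal power series $y=\sum_ny_nx^n$, and
likewise $z$, $s$, $a$, $b$. By \eqref{yrec} we have $y=e+x(Ca+b)$. The vectors
$z_n$ and $b_n$ lie in $\Ran P$ and $Pe=0$, so
$$
z=Py-Pa=(xC-1)Pa+xb.
$$
Multiplying by $C$ and using \eqref{Cat}, we get $s=Cz=-Pa+xCb$. That is,
\begin{equation}
\label{srec}
s_n=-Pa_n+\sum_{k=0}^{n-1}c_{n-1-k}b_k.
\end{equation}
The triangle inequality applied to \eqref{yrec} and \eqref{srec} yields, by
induction, $\|y_n\|\leq p_n$ and $\|s_n\|\leq q_n$, where $p_0=1$ and
$$
q_n=\alpha p_n+\beta\sum_{k=0}^{n-1}c_{n-1-k}q_k,\qquad
p_{n+1}=\alpha\sum_{k=0}^nc_{n-k}p_k+\beta q_n.
$$

Let $0<x<1/4$ and $m=m(x)$. The series $p(x)=\sum_np_nx^n$ and
$q(x)=\sum_nq_nx^n$ formally satisfy
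\begin{equation}
\label{pq}
p=1+\alpha mp+\beta xq,\qquad q=\alpha p+\beta mq.
\end{equation}
Their partial sums of any fixed degree satisfy \eqref{pq} with $\leq$ in place of
equality. Because $\alpha,\beta<2$, the function
$$
Q(m)=(1-\alpha m)(1-\beta m)-\alpha\beta\,m(1-m)
$$
decreases on $[0,1/2]$, and $Q(1/2)=1-(\alpha+\beta)/2>0$. In view of \eqref{mx},
the partial sums are therefore bounded. Hence both series converge, and
$$
p(x)=F(m),\qquad\text{where}\quad F(m)=\frac{1-\beta m}{Q(m)}.
$$

By \eqref{ylow} we have $c_n\leq2\alpha p_n$ for every $n$, so
$C'(x)\leq2\alpha p'(x)$. Dividing by $m'(x)>0$ and using \eqref{mx}, we find that
$$
\frac1{(1-m)^2}\leq2\alpha F'(m),\qquad 0<m<\frac12.
$$
Now let $m\uparrow1/2$. Since $Q'(1/2)=\alpha\beta-\alpha-\beta$, we have
$$
F'(1/2)=\frac{\alpha(1-\beta+\beta^2/2)}{Q(1/2)^2}
=\frac{2\alpha\bigl(1+(1-\beta)^2\bigr)}{(2-\alpha-\beta)^2}.
$$
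Thus the inequality $4\leq2\alpha F'(1/2)$ is exactly \eqref{necess}.
\end{proof}

\begin{remark}
The case $n=1$ of \eqref{ylow} reads $1\leq2\alpha^2(1+\beta)$. This already
answers question (i), with the constant $0.565\ldots$\,. The value $\theta_0$
comes from the limit $n\to\infty$.
\end{remark}

We can now prove the first main result.

\begin{theorem}
\label{ThLow}
Let $Y$ and $Z$ be subspaces of a real or complex Banach space. If
$\alpha=\delta(Y,Z)$ and $\beta=\delta(Z,Y)$ satisfy \eqref{cond}, then
$\dim Y\leq\dim Z$. In particular, $\dim Y=\dim Z$ whenever
$\Theta(Y,Z)<\theta_0$.
\end{theorem}

\begin{proof}
Condition \eqref{cond} implies $\alpha<1$, so Proposition \ref{PropKato}\,(ii)
covers the case of finite-dimensional $Z$. Suppose that $Z$ is
infinite-dimensional and that $\dim Y>\dim Z$. Increase $\alpha$ and $\beta$
slightly, keeping \eqref{cond}. Then $\alpha+\beta<2$, and Proposition
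\ref{PropLow} applies to the split pair given by Proposition \ref{PropTo}. Its
conclusion \eqref{necess} contradicts \eqref{cond}.

The left-hand side of \eqref{cond} increases in each variable on $[0,1]^2$, and by
\eqref{theta0} it equals $2$ at $\alpha=\beta=\theta_0$. Hence, if
$\Theta(Y,Z)<\theta_0$, the first assertion applies to both $(Y,Z)$ and $(Z,Y)$.
\end{proof}

\begin{remark}
The Kadets distance $d_K(Y,Z)$ is the infimum of the Hausdorff distances between
the unit balls of $Y$ and $Z$ over all linear isometric embeddings into a common
Banach space (see \cite{KO}). The Hausdorff distance between the balls dominates
the opening. Hence $d_K(Y,Z)<\theta_0$ implies $\dim Y=\dim Z$. The previously
known condition, used in \cite[Theorem 2.4]{KO}, is $d_K(Y,Z)<1/2$.
\end{remark}

\section{Triangular kernels are not almost idempotent}
\label{SKer}

This section does not involve openings. It provides the obstruction that will
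allow us to go below $\theta_1$.

\begin{definition}
Let $\Lambda$ be a set in which every point has a \emph{level} in $\bbN$. A
\emph{triangular kernel} on $\Lambda$ is a nonnegative matrix
$M=(M(i,k))_{i,k\in\Lambda}$ whose rows have finite support and sum at most $1$,
and such that $M(i,k)=0$ unless $k$ has a lower level than $i$.
\end{definition}

Matrices act on functions from the left and on finitely supported measures from
the right. We write $\nu u$ for the integral of $u$ with respect to $\nu$, and
$\mathbf1$ for the constant function. Given $\mu\in(1/2,1)$, the \emph{defect} of
$M$ is the nonnegative function
\begin{equation}
\label{defect}
D=\mathbf1-M\mathbf1+\bigl(|M-\mu M^2|\mathbf1-(1-\mu)\mathbf1\bigr)_+.
\end{equation}
For a stochastic matrix with $M^2=M$ this expression vanishes. We show that for
triangular kernels it stays away from zero, uniformly in the number of levels.

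The proof colours the points of $\Lambda$ recursively by means of the map from
Theorem \ref{ThBS}. This device is taken from the recent proof that Thompson's
group $F$ is not amenable \cite{OAI} (see also \cite{Jus}). No result of those
papers is used.

\begin{proposition}
\label{PropKer}
For every $\mu\in(1/2,1)$ there are $n_0\in\bbN$ and $\eta>0$ such that
$$
\max_{0\leq n\leq n_0}\nu M^nD\geq\eta
$$
for every triangular kernel $M$ and every finitely supported probability measure
$\nu$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $j\in\bbN$ there are a triangular kernel $M_j$ on a set
$\Lambda_j$ and a probability measure $\nu_j$ with $\nu_jM_j^nD_j<j^{-2}$ for
$0\leq n\leq j$. Put $\pi_j=j^{-1}\sum_{n=0}^{j-1}\nu_jM_j^n$. As $j\to\infty$,
\begin{equation}
\label{pij}
\pi_j\mathbf1\to1,\qquad\pi_jD_j\to0,\qquad\|\pi_jM_j-\pi_j\|_1\to0.
\end{equation}
The first relation holds because
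$\nu_jM_j^n\mathbf1-\nu_jM_j^{n+1}\mathbf1\leq\nu_jM_j^nD_j$.

Fix a free ultrafilter $\cU$ on $\bbN$. For uniformly bounded sequences $u=(u_j)$
and $v=(v_j)$ of functions $u_j,v_j:\Lambda_j\to\ell_2$ set
$$
\langle u,v\rangle=\lim_{\cU}\sum_i\pi_j(i)\langle u_j(i),v_j(i)\rangle_{\ell_2}.
$$
Factoring out null vectors and completing gives a real Hilbert space $\cH$. We
write $|u_j|$ for the pointwise $\ell_2$-norm. Since
$|M_ju_j|^2\leq M_j|u_j|^2$, it follows from \eqref{pij} that the sequence $(M_j)$
defines a contraction $M$ on $\cH$.

We claim that
\begin{equation}
\label{Knorm}
\|M-\mu M^2\|\leq1-\mu.
\end{equation}
Let $K_j=M_j-\mu M_j^2$. By \eqref{pij}, $\|\pi_jK_j-(1-\mu)\pi_j\|_1\to0$. By
\eqref{defect}, $|K_j|\mathbf1\leq(1-\mu)\mathbf1+D_j$. Hence the mass of the
nonnegative measure $\pi_j|K_j|-\pi_jK_j$ tends to zero, and so
$\bigl\|\pi_j|K_j|-(1-\mu)\pi_j\bigr\|_1\to0$. The Cauchy--Schwarz inequality
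gives
$$
|K_ju_j|^2\leq(1-\mu+D_j)\,|K_j|\,|u_j|^2.
$$
Integrating with respect to $\pi_j$ and passing to the limit proves
\eqref{Knorm}.

Next we show that the powers of $M$ converge geometrically. Put $N=\mu M$. By
\eqref{Knorm}, $\|N-N^2\|\leq\mu(1-\mu)<1/4$. Thus the operator
$$
G=\sum_{n\geq0}c_n(N-N^2)^{n+1}
$$
is well defined and commutes with $N$. By \eqref{Cat} and \eqref{mx} it satisfies
$G-G^2=N-N^2$ and $\|G\|\leq m\bigl(\mu(1-\mu)\bigr)=1-\mu$. Consequently
$(I-N-G)(N-G)=0$. For $u\in\Ran(N-G)$ this gives $u=Nu+Gu$, and so
$\langle Nu,u\rangle\geq\mu\|u\|^2$. As $\|Nu\|\leq\mu\|u\|$, we conclude that
$Nu=\mu u$, that is, $Mu=u$. Therefore $(M-I)(\mu M-G)=0$, or
$M(M-I)=\mu^{-1}G(M-I)$. It follows that
\begin{equation}
\label{powers}
\|M^{n+1}-M^n\|\leq2\lambda^n,\qquad\text{where}\quad\lambda=\frac{1-\mu}\mu<1.
\end{equation}

Take $f$ and $d_0$ from Theorem \ref{ThBS} and let $L$ be the Lipschitz constant
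of $f$. Fix $n\geq1$. Define $x_j:\Lambda_j\to B$ by induction on the level:
$$
x_j(i)=f\bigl((M_j^nx_j)(i)\bigr).
$$
This is legitimate, because $(M_j^nx_j)(i)$ lies in $B$ and involves only points
of lower level. Let $x=(x_j)$ and $u=(M_j^nx_j)$. Then $x_j=f\circ u_j$, whence
\begin{equation}
\label{far}
\|x-u\|\geq d_0.
\end{equation}
On the other hand, by \eqref{pij} every uniformly bounded sequence $v=(v_j)$
satisfies
$$
\cE(v):=\lim_{\cU}\sum_{i,k}\pi_j(i)M_j(i,k)\,\|v_j(i)-v_j(k)\|_{\ell_2}^2
=2\langle v-Mv,v\rangle\geq\|v-Mv\|^2.
$$
Since $\|x\|\leq1$ and $\|u\|\leq1$, estimate \eqref{powers} gives
$\cE(u)\leq4\lambda^n$. Hence
$\|x-Mx\|^2\leq\cE(x)\leq L^2\cE(u)\leq4L^2\lambda^n$, and
$$
\|x-u\|=\|x-M^nx\|\leq n\|x-Mx\|\leq2Ln\lambda^{n/2}.
$$
For large $n$ this contradicts \eqref{far}.
\end{proof}

\section{An example with opening less than $2\sqrt2-2$}
\label{SUp}

We build two linear subspaces of an $\ell_1$-space by giving each vector of one of
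them an approximant in the other, always with the error in a new coordinate.
Throughout the section,
$$
\frac45\leq\theta\leq\theta_1,\qquad\tau=\frac1{\sqrt2},\qquad
\kappa=\frac{\theta-\tau}{1-\tau},\qquad h=1-(1+\kappa)\tau.
$$
Direct computation gives
\begin{equation}
\label{consts}
\begin{gathered}
0.3<\kappa\leq\sqrt2-1,\qquad \frac1{\theta-\tau}<11,\qquad
(1-\tau)^2=\tau(\theta_1-\tau),\\
h=\frac{\tau}{1-\tau}(\theta_1-\theta)\geq\theta_1-\theta.
\end{gathered}
\end{equation}

We define, level by level, an index set $\Gamma=\Gamma_Z\sqcup\Gamma_W$ and
vectors $v_i$, $i\in\Gamma$. They belong to the space $E$ of finitely supported
scalar functions on $\Gamma$, equipped with the $\ell_1$-norm and the unit vectors
$e_i$. Put
$$
g_i=v_i+\theta e_i.
$$
Let $Z_n$ be the linear span of the $g_i$ with $i\in\Gamma_Z$ of level at most
$n$, and define $W_n$ in the same way from $\Gamma_W$. We begin with
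$Z_0=W_0=\{0\}$. At level $n+1$ we add to $\Gamma_Z$ one new index $i$ for each
$w\in W_n$ with $\|w\|\leq1$, and set $v_i=w$. Likewise we add to $\Gamma_W$ one
new index $i$ for each $z\in Z_n$ with $\|z\|\leq1$, and set $v_i=z$. Finally, let
$Z_\infty=\bigcup_nZ_n$ and $W_\infty=\bigcup_nW_n$.

Write $E=E_Z\oplus E_W$ according to the partition of $\Gamma$, and define a linear
map $T$ on $E$ by $Te_i=v_i$. Then $Z_\infty=(\theta+T)E_Z$ and
$W_\infty=(\theta+T)E_W$. Decompose $T=R+S$, where $R$ preserves the two summands
of $E$ and $S$ interchanges them. Since $\|Re_i\|+\|Se_i\|=\|v_i\|\leq1$, we have
\begin{equation}
\label{RS}
\|Rc\|+\|Sc\|\leq\|c\|,\qquad c\in E.
\end{equation}
By construction $v_i=(\theta+T)Ue_i$, where $Ue_i$ is a vector in the summand that
does not contain $e_i$. We extend $U$ linearly to $E$. Each of $R$, $S$, and $U$
maps $e_i$ to a vector supported on lower levels. Comparing the two components of
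$v_i$ gives
\begin{equation}
\label{RSU}
R=SU,\qquad S=(\theta+R)U.
\end{equation}
Hence $R(I-U^2)=\theta U^2$. The map $U$ is locally nilpotent, so $I-U^2$ is
invertible on $E$, and $R$, $S$, $U$ commute with each other. Thus \eqref{RSU}
implies
\begin{equation}
\label{S2}
S^2=\theta R+R^2.
\end{equation}
The success of the construction depends on the numbers $r(i)=\|Re_i\|$.

\begin{lemma}
\label{L-pair}
If $r(i)\leq\tau$ for all $i\in\Gamma$, then there is a split pair $(Y,Z)$ with
$Z\neq\{0\}$ and $\Theta(Y,Z)\leq\theta$.
\end{lemma}

\begin{proof}
For $d\in E$ we have $\|Rd\|\leq\tau\|d\|$. The function $(\theta-t)/(1-t)$
decreases on $[0,\tau]$, so by \eqref{RS}
$$
\|(\theta+R)d\|\geq\theta\|d\|-\|Rd\|\geq\kappa\bigl(\|d\|-\|Rd\|\bigr)
\geq\kappa\|Sd\|.
$$
Taking $d=Uc$ and using \eqref{RSU}, we get $\|Sc\|\geq\kappa\|Rc\|$. For
$c\in E_Z$ it follows that
$$
\|(\theta+T)c\|=\|(\theta+R)c\|+\|Sc\|\geq\theta\|c\|-(1-\kappa)\|Rc\|
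\geq\kappa\|c\|.
$$
Since $\kappa>1-\theta$, the conditions $\varphi(g_i)=1-\theta$, $i\in\Gamma_Z$,
define a linear functional of norm at most $1$ on $Z_\infty$. Extend it to
$\ell_1(\Gamma)$ without increasing the norm. In
$X=\ell_1(\Gamma)\oplus_\infty\bbK$ set
$$
Y=\overline{W_\infty}\oplus\bbK,\qquad
Z=\bigl\{(z,\varphi(z))\,\big|\ z\in\overline{Z_\infty}\bigr\},\qquad
P(x,t)=(x,\varphi(x)).
$$
All four conditions \eqref{split} hold, and $Z\neq\{0\}$.

If $z\in Z_\infty$ and $\|z\|\leq1$, then $z=v_i$ for some $i\in\Gamma_W$. The
vector $(g_i,\varphi(z))\in Y$ is at distance $\theta$ from $(z,\varphi(z))$. Thus
$\delta(Z,Y)\leq\theta$.

Now let $w\in W_\infty$, $\|w\|\leq1$, and $|t|=1$. Then $t^{-1}w=v_i$ for some
$i\in\Gamma_Z$, and the vector $\bigl(tg_i,(1-\theta)t\bigr)\in Z$ is at distance
$\theta$ from $(w,t)$. By convexity, $\dist\bigl((w,t),Z\bigr)\leq\theta$ for
$|t|\leq1$ as well. Thus $\delta(Y,Z)\leq\theta$.
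\end{proof}

\begin{lemma}
\label{L-columns}
If $\theta$ is sufficiently close to $\theta_1$, then $r(i)\leq\tau$ for all
$i\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $r(i_0)>\tau$, where the level of $i_0$ is as low as possible. Let
$\Lambda$ be the set of all indices of lower level. For $i\in\Lambda\cup\{i_0\}$
put
$$
\varepsilon(i)=(\tau-r(i))_+,\qquad\rho(i)=h+\varepsilon(i),
$$
and for a vector $c$ supported in $\Lambda$ put $[c]=\sum_k|c(k)|\varepsilon(k)$.
If $k\in\Lambda$, then $\|Re_k\|=\tau-\varepsilon(k)$ and
$\|Se_k\|\leq1-\tau+\varepsilon(k)$. Hence
\begin{equation}
\label{RcSc}
\|Rc\|\leq\tau\|c\|-[c],\qquad\|Sc\|\leq(1-\tau)\|c\|+[c].
\end{equation}

We first control how $\varepsilon$ propagates to lower levels. Fix
$i\in\Lambda\cup\{i_0\}$, and let $d=Ue_i$ and $p=(|Rd|-\theta|d|)_+$. By
\eqref{RSU} and \eqref{RcSc},
\begin{align*}
r(i)&=\|Sd\|\leq(1-\tau)\|d\|+[d],\\
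\|Se_i\|&\geq\bigl\|\theta|d|-|Rd|\bigr\|=\theta\|d\|-\|Rd\|+2\|p\|
\geq(\theta-\tau)\|d\|+[d]+2\|p\|.
\end{align*}
The second line shows that $\|d\|<11$. The first gives
$(\theta-\tau)\|d\|\geq\kappa(r(i)-[d])$. As $r(i)+\|Se_i\|\leq1$, we obtain
\begin{equation}
\label{basic}
(1+\kappa)r(i)+(1-\kappa)[d]+2\|p\|\leq1.
\end{equation}
Since $r(i)\geq\tau-\varepsilon(i)$ and $\kappa<1/2$, this implies
$$
\tfrac12[d]+2\|p\|\leq h+\tfrac32\varepsilon(i)\leq\tfrac32\rho(i).
$$
Thus $[d]\leq3\rho(i)$ and $\|p\|\leq\rho(i)$. From
$|Se_i|\leq\theta|d|+|Rd|\leq2|d|+p$ and $\varepsilon\leq1$ we get
\begin{equation}
\label{Sprop}
[Se_i]\leq7\rho(i).
\end{equation}
Applying \eqref{Sprop} to the indices in the support of $d$, we also get
\begin{equation}
\label{Rprop}
[Re_i]=[Sd]\leq7\bigl(h\|d\|+[d]\bigr)\leq98\rho(i).
\end{equation}

Now let $i\in\Lambda$. By \eqref{RcSc} and \eqref{Sprop},
$$
\|S^2e_i\|\leq(1-\tau)\|Se_i\|+[Se_i]\leq(1-\tau)^2+8\rho(i).
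$$
Let $|R|$ be the linear map with $|R|e_k=|Re_k|$. We have
$|R^2e_i|\leq|R|^2e_i$ entrywise and $\bigl\||R|^2e_i\bigr\|\leq\tau r(i)$.
Moreover, \eqref{S2} yields
$$
\bigl\|\theta|Re_i|-|R^2e_i|\bigr\|\leq\|S^2e_i\|,\qquad
\|R^2e_i\|\geq\theta r(i)-\|S^2e_i\|.
$$
Therefore
\begin{align*}
\bigl\|\theta|R|e_i-|R|^2e_i\bigr\|
&\leq\|S^2e_i\|+\bigl\||R|^2e_i\bigr\|-\|R^2e_i\|\\
&\leq2\|S^2e_i\|-(\theta-\tau)r(i).
\end{align*}
Replacing $\theta$ by $\theta_1$ on both sides costs at most $2h$. Using
$r(i)=\tau-\varepsilon(i)$ and \eqref{consts}, we arrive at
\begin{equation}
\label{almost}
\bigl\|\theta_1|R|e_i-|R|^2e_i\bigr\|\leq\tau(\theta_1-\tau)+18\rho(i).
\end{equation}

Define a triangular kernel and a probability measure on $\Lambda$ by
$$
M(i,k)=\frac{|(Re_i)(k)|}\tau,\qquad\nu=\frac{|Re_{i_0}|}{r(i_0)},
$$
and take $\mu=\tau/\theta_1=(2+\sqrt2)/4$. Dividing \eqref{almost} by
$\tau\theta_1$ gives
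$$
\bigl(|M-\mu M^2|\mathbf1\bigr)(i)\leq1-\mu+31\rho(i).
$$
Also $\mathbf1-M\mathbf1=\varepsilon/\tau\leq2\rho$. Hence the defect of $M$
satisfies $D\leq33\rho$. By \eqref{Rprop} and $\rho(i_0)=h$ we have
$M\rho\leq140\rho$ and $\nu\rho\leq140h$. Consequently,
$$
\nu M^nD\leq33\cdot140^{\,n+1}h,\qquad n=0,1,2,\ldots\,.
$$
Proposition \ref{PropKer} now gives $\eta\leq33\cdot140^{\,n_0+1}h$, where $n_0$
and $\eta$ do not depend on $\theta$. Since $h\to0$ as $\theta\uparrow\theta_1$,
this is impossible for $\theta$ close to $\theta_1$.
\end{proof}

\begin{remark}
For $\theta=\theta_1$ we have $h=0$, and \eqref{basic} with $i=i_0$ contradicts
$r(i_0)>\tau$ at once. This gives another proof of Ostrovskii's bound
$\theta_\star\leq\theta_1$. Proposition \ref{PropKer} is needed only to go below
$\theta_1$.
\end{remark}

Lemmas \ref{L-pair} and \ref{L-columns} and Proposition \ref{PropFrom} combine to
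give the second main result, which completes the proof of \eqref{main}.

\begin{theorem}
\label{ThUp}
There is a number $\theta<2\sqrt2-2$ with the following property. For either
scalar field and every infinite cardinal $\fm$, some Banach space contains
subspaces $Y$ and $Z$ such that
$$
\dens Y=2^\fm,\qquad\dens Z=\fm,\qquad\Theta(Y,Z)\leq\theta.
$$
\end{theorem}

\section{Reflexive subspaces and kernels of perturbed operators}
\label{SApp}

Split pairs also arise from causes other than a difference in dimension.
Reflexivity and super-reflexivity are known to be preserved when the opening is
small enough (see \cite[Section 6]{Ost} and \cite{KO}). Proposition
\ref{PropLow} shows that the range \eqref{cond} is sufficient for them too.

\begin{corollary}
Let $Y$ and $Z$ be subspaces of a Banach space $X$, and assume that
$\alpha=\delta(Y,Z)$ and $\beta=\delta(Z,Y)$ satisfy \eqref{cond}. If $Z$ is
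reflexive, then so is $Y$. The same holds for super-reflexivity.
\end{corollary}

\begin{proof}
Let $Y'$ and $Z'$ be the fourth annihilators of $Y$ and $Z$ in $X^{****}$. Let $P$
be the contractive projection of $X^{****}$ onto $X^{**}$ given by restricting
functionals on $X^{***}$ to $X^*$. Then $PY'=Y^{\perp\perp}\subset Y'$. If $Z$ is
reflexive, then $Z'=Z\subset\Ran P$. If $Y$ is not reflexive, then neither is
$Y^{\perp\perp}\cong Y^{**}$, so $Y'\neq Y^{\perp\perp}$ and the pair $(Y',Z')$ is
split. By Proposition \ref{PropKato}\,(i), $\delta(Y',Z')=\alpha$ and
$\delta(Z',Y')=\beta$. Proposition \ref{PropLow}, applied with slightly larger
$\alpha$ and $\beta$, then contradicts \eqref{cond}.

For super-reflexivity, apply the first assertion to ultrapowers of $Y$ and $Z$.
Passing to ultrapowers does not increase $\alpha$ or $\beta$.
\end{proof}

Finally, we return to defect numbers. The reduced minimum modulus of a nonzero
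bounded operator $A$ between Banach spaces is
$$
\gamma(A)=\inf\{\|Ax\|\,|\ \dist(x,\Ker A)=1\}.
$$
It is positive exactly when $A$ has closed range.

\begin{corollary}
Let $A$ and $V$ be bounded operators between the same Banach spaces, with
$A\neq0$ and $A+V\neq0$. If
$$
\|V\|<\theta_0\min\{\gamma(A),\,\gamma(A+V)\},
$$
then $\dim\Ker(A+V)=\dim\Ker A$, whether these dimensions are finite or infinite.
\end{corollary}

\begin{proof}
For $x\in\Ker(A+V)$ we have
$\gamma(A)\dist(x,\Ker A)\leq\|Ax\|=\|Vx\|\leq\|V\|\,\|x\|$. The same estimate
holds with $A$ and $A+V$ interchanged. Hence the opening between the two kernels
is less than $\theta_0$, and Theorem \ref{ThLow} applies.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BS}
Y.\,Benyamini and Y.\,Sternfeld, \emph{Spheres in infinite-dimensional normed
spaces are Lipschitz contractible}, Proc. Amer. Math. Soc. \textbf{88} (1983),
439--445.

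\bibitem{GK}
I.\,C.\,Gohberg and M.\,G.\,Krein, \emph{The basic propositions on defect numbers,
root numbers and indices of linear operators}, Amer. Math. Soc. Transl. (2)
\textbf{13} (1960), 185--264.

\bibitem{HM}
S.\,Heinrich and P.\,Mankiewicz, \emph{Applications of ultrapowers to the uniform
and Lipschitz classification of Banach spaces}, Studia Math. \textbf{73} (1982),
225--251.

\bibitem{Jus}
K.\,Juschenko, \emph{A note on non-amenability of Thompson's group $F$},
arXiv:2612.04474.

\bibitem{KO}
N.\,J.\,Kalton and M.\,I.\,Ostrovskii, \emph{Distances between Banach spaces},
Forum Math. \textbf{11} (1999), 17--48; arXiv:math/9709211.

\bibitem{Kato}
T.\,Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1966.

\bibitem{KKM}
M.\,G.\,Krein, M.\,A.\,Krasnoselskii, and D.\,P.\,Milman, \emph{On the defect
numbers of linear operators in a Banach space and on some geometric questions},
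Sbornik Trudov Inst. Mat. Akad. Nauk Ukr. SSR \textbf{11} (1948), 97--112
(Russian).

\bibitem{OAI}
OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, September 23, 2026,
github.com/openai/math.

\bibitem{Ost}
M.\,I.\,Ostrovskii, \emph{Topologies on the set of all subspaces of a Banach space
and related questions of Banach space geometry}, Quaestiones Math. \textbf{17}
(1994), 259--319; arXiv:math/9303202.

\bibitem{SY}
B.\,Sims and D.\,Yost, \emph{Linear Hahn--Banach extension operators}, Proc.
Edinburgh Math. Soc. \textbf{32} (1989), 53--57.

\end{thebibliography}

\end{document}
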